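# A short proof of the D'Adderio–Iraci formula for decorated parallelogram polyominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio and Iraci expressed the $q,t$-enumerator of decorated parallelogram polyominoes through Delta operators, and deduced the $h_mh_n$ case of the Delta conjecture. Their proof rests on a difficult summation formula for Macdonald polynomials. We show that this formula follows in a few lines from Macdonald's reciprocity for a one-row partition. This gives a short, complete proof of their theorem and its corollaries from textbook properties of Macdonald polynomials.

## 1. The theorem

A *Dyck word* is a possibly empty word $u=u_1u_2\cdots u_N$ of nonnegative integers with $u_1=0$ and $u_{i+1}\le u_i+1$. A *rise* is a position $i\ge2$ with $u_i=u_{i-1}+1$. A *marked word* is a Dyck word with some of its rises marked. Put

$$\operatorname{dinv}(u)=\#\{i<j: u_i=u_j+1\},\qquad \operatorname{area}(u)=\sum_{i\text{ unmarked}}\lfloor u_i/2\rfloor .$$

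An $m\times n$ *reduced parallelogram polyomino* is a pair of lattice paths $\rho,\gamma$ from $(0,0)$ to $(m,n)$, with $\rho$ weakly above $\gamma$. We recall its encoding as a word [1, 4].

Write $1$ for a north step and $0$ for an east step. Read $(1,\rho_1,1-\gamma_1,\dots,\rho_{m+n},1-\gamma_{m+n},0)$ as a sequence of up steps ($1$) and down steps ($0$). The height after $2i+1$ steps is $1+2\sum_{p\le i}(\rho_p-\gamma_p)$, so this is a Dyck path exactly when $\rho$ is weakly above $\gamma$. The starting heights of its up steps form the *area word*.

This identifies the polyominoes with the Dyck words that have $m+1$ even letters and $n$ odd letters. In [4] the letters $0,1,2,3,\dots$ are written $0,\bar0,1,\bar1,\dots$, and a decoration is a mark on a rise whose letter is even.

Thus the enumerator of [4] is

$$\mathrm{RP}_{q,t}(m\backslash r,n)^{\star k}=\sum_u q^{\operatorname{dinv}(u)}t^{\operatorname{area}(u)}.$$

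Here $u$ runs over the marked words with $n$ odd letters, none of them marked, and $m+1$ even letters, of which $r$ are zeros and $k$ are marked. The sum over all $r$ is denoted $\mathrm{RP}_{q,t}(m,n)^{\star k}$.

Let $H_\mu=\widetilde H_\mu[X;q,t]$ be the modified Macdonald polynomials. Let $B_\mu=\sum_{(i,j)\in\mu}q^it^j$, where the cells of $\mu$ are the pairs with $j\ge 0$ and $0\le i<\mu_{j+1}$. The Delta operators are defined by $\Delta_fH_\mu=f[B_\mu]H_\mu$ and $\Delta'_fH_\mu=f[B_\mu-1]H_\mu$. We write $[r]_q=(1-q^r)/(1-q)$, use $\langle\ ,\ \rangle$ for the Hall scalar product, and set $e_i=h_i=0$ for $i<0$.

**Theorem 1** ([4, Theorem 3.3]). *Let $m,n,k\ge0$ and $r\ge1$, and put $j=m+1-r-k$. Then*

$$\mathrm{RP}_{q,t}(m\backslash r,n)^{\star k}=t^{j}\Big\langle\Delta_{h_j}\Delta_{e_k}\,e_n\Big[X\frac{1-q^r}{1-q}\Big],\,e_n\Big\rangle .$$

**Theorem 2** ([4, Theorems 3.1 and 3.4]). *Let $m\ge0$ and $0\le k\le n$, with $m+n\ge1$. Then*

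$$\mathrm{RP}_{q,t}(m,n)^{\star k}=\langle\Delta_{h_m}e_{n+1},s_{k+1,1^{n-k}}\rangle=\langle\Delta'_{e_{m+n-k-1}}e_{m+n},h_mh_n\rangle .$$

Together they also give the summation identity [4, Theorem 3.2].

*A misprint.* Theorems 3.2 and 3.3 of [4] are printed with $m-r-k$ in place of $j$. That would be right if $m$ were the number of even letters, but in the conventions of [4] there are $m+1$ of them. For example, when $m=n=r=1$ and $k=0$, the only word is $012$. It has weight $t$, while the printed formula gives $1$.

## 2. Earlier proofs, and what is new

The undecorated case of Theorem 2 goes back to Haglund [13] and to Aval, D'Adderio, Dukes, Hicks and Le Borgne [1].

D'Adderio and Iraci [4] prove Theorem 1 by matching a triple-sum recursion with one due to D'Adderio and Vanden Wyngaerd [9, Theorem 4.6]. The difficulty lies in the summation formula behind that recursion, [9, Theorem 3.1] (see also [6]). Its original proof takes about fifteen pages.

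The shortest route I know in the literature combines two later papers.

* D'Adderio, Iraci and Vanden Wyngaerd [5] allow a second kind of decoration and obtain a simpler recursion. They quote the summation formula. To sum over $r$ they also quote Haglund's formula for $\nabla E_{n,k}$ and a summation of Pieri coefficients.
* D'Adderio and Romero [8] give a shorter proof of an extension of the summation formula. They use Theta operators, the five-term relation of Garsia and Mellit [12], Tesler's identity, and several $q$-binomial lemmas.

The $h_mh_n$ formula in Theorem 2 is also a special case of the rise Delta theorem [7] and its extensions [2, 3]. Those proofs use the Dyck path algebra or the elliptic Hall algebra. The recent preprint [16] gives an elementary proof of a related identity, the Garsia–Haiman formula for the $q,t$-Catalan polynomial.

The theorems proved here are known. Two things in the proof are new.

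1. **The summation formula is proved in a few lines** (Lemma 3). We apply reciprocity to a one-row partition *without specializing its free parameter*. The sum over partitions then becomes a finite combination of Cauchy identities.
2. **One functional equation gives both theorems** (Proposition 4). It holds for an arbitrary alphabet, and so it replaces the separate results previously needed for Theorem 2.

We use no Pieri coefficients, Theta operators, five-term relation, Tesler identity, functions $E_{n,k}$, or $q$-binomial manipulations.

The plan of matching two recursions is that of Garsia and Haglund [10, 13]. From [5] I take the use of two kinds of marks and the passage from Lemma 3 to Proposition 4. For $V=c-d$, that proposition is a generating-function form of the recursion in [5].

## 3. Textbook facts

We use plethystic notation. The letters $q,t,a,b,c,d,x,y,z$ are variables, so that $p_i[a-b]=a^i-b^i$. Put $M=(1-q)(1-t)$ and $\Omega[X]=\sum_{n\ge0}h_n[X]$, so that $\Omega[X+Y]=\Omega[X]\,\Omega[Y]$. All infinite sums are formal power series over $\mathbb Q(q,t)$. Sums over partitions include $\varnothing$, with $H_\varnothing=1$ and $B_\varnothing=0$.

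We quote four facts about Macdonald polynomials.

*Cauchy identity.* There are nonzero $w_\mu\in\mathbb Q(q,t)$ such that

$$\sum_\mu\frac{H_\mu[X]\,H_\mu[MY]}{w_\mu}=\Omega[-XY].\tag{C}$$

Our $w_\mu$ is $(-1)^{|\mu|}$ times the usual one. Its value is never needed.

*One row.*

$$H_{(r)}[X]=(1-q)(1-q^2)\cdots(1-q^r)\;h_r\Big[\frac X{1-q}\Big].\tag{O}$$

*Evaluation.*

$$H_\mu[b-a]=\prod_{(i,j)\in\mu}(b-aq^it^j).\tag{E}$$

*Reciprocity.*

$$H_\mu[b-a]\;H_\lambda[b-a+aMB_\mu]=H_\lambda[b-a]\;H_\mu[b-a+aMB_\lambda].\tag{R}$$

These are the plethystic forms of (4.13), (4.9), (6.17) and (6.6) in Macdonald's book [15, Chapter VI]. For $b=1$, formulas (E) and (R) are given in the present notation by [11, Theorem 3.3]. General $b$ follows by homogeneity.

We record three immediate consequences. Put

$$\Pi_\mu=\prod_{(i,j)\in\mu,\ (i,j)\ne(0,0)}(1-q^it^j),\qquad \varphi_r[Y]=(1-q^r)\,h_r[(1-t)Y].$$

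Divide (R) by $b-a$, use (E), and set $a=b=1$. This gives

$$\Pi_\mu H_\lambda[MB_\mu]=\Pi_\lambda H_\mu[MB_\lambda]\qquad(\lambda,\mu\ne\varnothing).\tag{1}$$

For $r\ge1$ we have $B_{(r)}=[r]_q$, and $H_{(r)}[MY]=\Pi_{(r)}\varphi_r[Y]$ by (O). So (1) with $\lambda=(r)$ gives the following formula of [10], which is trivial for $r=0$:

$$H_\mu[M[r]_q]=\Pi_\mu\,\varphi_r[B_\mu]\qquad(\mu\ne\varnothing,\ r\ge0).\tag{2}$$

Taking $\mu=(s)$ gives $\varphi_r[[s]_q]=\varphi_s[[r]_q]$. This also holds for $s=0$, when both sides vanish. It is an identity of polynomials in $q$ and $t$, so we may replace $t$ by $b/a$ and multiply by $a^{r+s}$:

$$(1-q^r)\,a^s\,h_r[(a-b)[s]_q]=(1-q^s)\,a^r\,h_s[(a-b)[r]_q]\qquad(r,s\ge0).\tag{3}$$

## 4. The functional equation

The next lemma is the summation formula [9, Theorem 3.1] in generating-function form.

**Lemma 3.** *For $r\ge0$,*

$$\sum_\mu\varphi_r[B_\mu]\,\frac{H_\mu[b-a]\,H_\mu[MY]}{w_\mu}=\Omega[(ta-b)Y]\sum_{s\ge0}h_s[(a-b)[r]_q]\;\varphi_s[Y].$$

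*Proof.* Put $A=(b-a)/(1-q)$. By (O), reciprocity (R) with $\lambda=(i)$, $i\ge0$, reads

$$H_\mu[b-a]\;h_i[A+a(1-t)B_\mu]=h_i[A]\;H_\mu[b-ta-aq^i(1-t)].$$

Multiply by $h_{r-i}[-A]$ and sum over $i$. The addition formula for $h_r$ cancels $A$ on the left:

$$a^r\,h_r[(1-t)B_\mu]\;H_\mu[b-a]=\sum_{i=0}^r h_{r-i}[-A]\,h_i[A]\;H_\mu[b-ta-aq^i(1-t)].$$

Now multiply by $H_\mu[MY]/w_\mu$ and sum over $\mu$. By (C),

$$\begin{aligned}
a^r\sum_\mu h_r[(1-t)B_\mu]\,\frac{H_\mu[b-a]\,H_\mu[MY]}{w_\mu}
&=\Omega[(ta-b)Y]\sum_{i=0}^r h_{r-i}[-A]\,h_i[A]\sum_{s\ge0}a^sq^{is}\,h_s[(1-t)Y]\\
&=\Omega[(ta-b)Y]\sum_{s\ge0}a^s\,h_r[q^sA-A]\;h_s[(1-t)Y].
\end{aligned}$$

Here $q^sA-A=(a-b)[s]_q$. Multiply by $1-q^r$, apply (3), and cancel $a^r$. ∎

For alphabets $U,V$ and $r\ge0$, define

$$F_r(U,V)=\sum_\mu\frac{H_\mu[M[r]_q]\;H_\mu[-U]}{w_\mu}\;\Omega[VB_\mu].$$

Note that $F_0=1$, because $H_\mu[0]=0$ for $\mu\ne\varnothing$.

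This series collects the scalar products we want. By (C),

$$e_n[X[r]_q]=(-1)^n\sum_{\mu\vdash n}\frac{H_\mu[M[r]_q]\,H_\mu[X]}{w_\mu}.$$

Also $\langle g,e_n[UX]\rangle=(\omega g)[U]=(-1)^ng[-U]$ for $g$ homogeneous of degree $n$. Hence

$$F_r(U,V)=\sum_{n,N\ge0}\big\langle\Delta_{h_N[VX]}\,e_n[X[r]_q],\ e_n[UX]\big\rangle.\tag{4}$$

**Proposition 4.** *For $r\ge0$ and any alphabet $V$,*

$$F_r(a-b,\,V)=\sum_{s\ge0}h_s[(a-b)[r]_q]\;F_s(V,\,ta-b).$$

*Proof.* On the left, expand $\Omega[VB_\mu]=\sum_\lambda H_\lambda[-V]H_\lambda[MB_\mu]/w_\lambda$ by (C). Comparing coefficients of $H_\lambda[-V]/w_\lambda$, it suffices to show that for each $\lambda$

$$\sum_\mu H_\mu[M[r]_q]\,H_\lambda[MB_\mu]\,\frac{H_\mu[b-a]}{w_\mu}=\Omega[(ta-b)B_\lambda]\sum_{s\ge0}h_s[(a-b)[r]_q]\,H_\lambda[M[s]_q].\tag{5}$$

For $\lambda=\varnothing$, both sides equal $\Omega[(a-b)[r]_q]$ by (C).

For $\lambda\ne\varnothing$, formulas (1) and (2) give

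$$H_\mu[M[r]_q]\,H_\lambda[MB_\mu]=\Pi_\lambda\,\varphi_r[B_\mu]\,H_\mu[MB_\lambda],\qquad H_\lambda[M[s]_q]=\Pi_\lambda\,\varphi_s[B_\lambda].$$

The first equality also holds for $\mu=\varnothing$, when both sides vanish. So (5) is $\Pi_\lambda$ times Lemma 3 at $Y=B_\lambda$. This substitution is legitimate because each degree in $a,b$ involves only finitely many terms. ∎

## 5. Proof of Theorem 1

Give each letter of a marked word a weight as follows, where $i\ge0$.

| letter | $0$ | unmarked $2i+1$ | marked odd | unmarked $2i+2$ | marked even |
|---|---|---|---|---|---|
| weight | $1$ | $t^ia$ | $-b$ | $t^ic$ | $-d$ |

The weight of a marked word $u$ is $q^{\operatorname{dinv}(u)}$ times the product of the weights of its letters. Let $W_r(a,b;c,d)$ be the total weight of all marked words with exactly $r$ zeros. Only the empty word has no zero, so $W_0=1$.

**Proposition 5.** *For $r\ge0$,*

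$$W_r(a,b;c,d)=\sum_{s\ge0}h_s[(a-b)[r]_q]\;W_s(c,d;ta,b).$$

*Proof.* Let $u$ be a marked word with $r$ zeros and $s$ ones. Let $v$ be its subword of zeros and ones, with their marks. Let $u'$ be obtained from $u$ by deleting the zeros, unmarking the ones, and subtracting $1$ from every letter.

A letter $\ge2$ never directly follows a zero. So $u$ is a concatenation of zeros and of $s$ blocks, each block being a $1$ followed by zero or more letters $\ge2$. A letter $1$ is a rise in $u$ exactly when it is a rise in $v$. A letter $\ge2$ is a rise in $u$ exactly when its image is a rise in $u'$.

Therefore $u\mapsto(v,u')$ is a bijection onto the pairs in which $v$ is a marked word made of $r$ zeros and $s$ ones, and $u'$ is any marked word with $s$ zeros. The inverse cuts $u'$ before each zero, adds $1$ to every letter, and substitutes the pieces for the ones of $v$, keeping all marks.

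We have $\operatorname{dinv}(u)=\operatorname{dinv}(v)+\operatorname{dinv}(u')$. By the table, each letter $\ge2$ of $u$ has the weight that its image in $u'$ has for the parameters $(c,d;ta,b)$. So the words $u'$ contribute $W_s(c,d;ta,b)$.

In $v$, each zero is followed by a possibly empty run of ones, and only the first of these may be marked. If $i$ zeros lie to the right of the run, each of its ones adds $i$ to dinv. So the total weight of the words $v$, over all $s$, is

$$\prod_{i=0}^{r-1}\Big(1+\frac{(a-b)q^i}{1-aq^i}\Big)=\prod_{i=0}^{r-1}\frac{1-bq^i}{1-aq^i}=\Omega[(a-b)[r]_q].$$

The words with $s$ ones give the part of degree $s$ in $a,b$, which is $h_s[(a-b)[r]_q]$. ∎

*Proof of Theorem 1.* Put $D_r(a,b;c,d)=W_r(a,b;c,d)-F_r(a-b,c-d)$. Then $D_0=0$, and Propositions 4 and 5 give

$$D_r(a,b;c,d)=\sum_{s\ge1}h_s[(a-b)[r]_q]\;D_s(c,d;ta,b).$$

Each factor $h_s[(a-b)[r]_q]$ is homogeneous of degree $s\ge1$ in $a,b$. So if no $D_s$ has a term of total degree less than $N$ in $a,b,c,d$, then no $D_r$ has a term of degree less than $N+1$. By induction, for all $r$,

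$$W_r(a,b;c,d)=F_r(a-b,c-d).\tag{6}$$

Now insert into (4) the expansions

$$h_N[(c-d)X]=\sum_{j+k=N}c^j(-d)^k\,h_je_k,\qquad e_n[(a-b)X]=\sum_{l=0}^n a^{n-l}(-b)^l\,e_{n-l}h_l,$$

and take the coefficient of $a^{n-l}(-b)^lc^j(-d)^k$ in (6). We get

$$\sum_u q^{\operatorname{dinv}(u)}\,t^{\operatorname{area}(u)-j}=\big\langle\Delta_{h_j}\Delta_{e_k}\,e_n[X[r]_q],\ e_{n-l}h_l\big\rangle .$$

The sum is over the marked words with $r$ zeros, $n$ odd letters of which $l$ are marked, and $j+k$ positive even letters of which $k$ are marked. The shift by $j$ arises because an unmarked letter $2i+2$ has weight $t^ic$ but adds $i+1$ to the area.

The case $l=0$, with $m+1=r+j+k$, is Theorem 1 for $j\ge0$. For $j<0$ both sides of Theorem 1 vanish, since a zero cannot be marked. ∎

## 6. Proof of Theorem 2

Put $G=F_1$ and

$$P(a,b,c)=\sum_{m,n\ge0}\ \sum_{k=0}^m\mathrm{RP}_{q,t}(m,n)^{\star k}\,a^{m-k}(-b)^kc^n .$$

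The enumerators with $k>m$ are zero. By the table of weights, $P(a,b,c)=\sum_{s\ge1}a^{s-1}W_s(c,0;ta,b)$. Since $h_s[a-b]=(a-b)a^{s-1}$ for $s\ge1$, formula (6) and Proposition 4 with $r=1$ give

$$G(a-b,\,c)=1+(a-b)\,P(a,b,c).\tag{7}$$

**Hooks.** By the classical Pieri rule,

$$e_{m+1}[(a-b)X]=(a-b)\sum_{k=0}^m a^{m-k}(-b)^k\,s_{k+1,1^{m-k}}.$$

Comparing (7) with (4) therefore gives

$$\mathrm{RP}_{q,t}(m,n)^{\star k}=\langle\Delta_{h_n}e_{m+1},s_{k+1,1^{m-k}}\rangle\qquad(0\le k\le m).\tag{8}$$

**The product $h_mh_n$.** Proposition 4 with $r=1$, $a=0$, $b=z$ says that $G(-z,V)=1-z\,G(V,-z)$. (This recovers [13, Corollary 2].)

By (E), $H_\mu[z]\,\Omega[-xB_\mu]=H_\mu[z-zx]$. The definition of $G$ then gives $G(-z,V-x)=G(zx-z,V)$. Combining the two identities,

$$1-z\,G(V-x,\,-z)=G(zx-z,\,V).$$

Apply this once with $V=-y$, and once with $(z,x,V)$ replaced by $(y,z,zx)$:

$$1-z\,G(-x-y,\,-z)=G(zx-z,\,-y),\qquad 1-y\,G(zx-z,\,-y)=G(yz-y,\,zx).$$

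By (7), the last series equals $1-y(1-z)P(yz,y,zx)$. Hence

$$1-z\,G(-x-y,\,-z)=(1-z)\,P(yz,y,zx).\tag{9}$$

Expand the left side by (4), using

$$e_N[-(x+y)X]=(-1)^N\sum_{m+n=N}y^mx^n\,h_mh_n,\qquad \Omega[-zB_\mu]=(1-z)\sum_{i\ge0}(-z)^ie_i[B_\mu-1].$$

The empty partition contributes $1$ to $G$. After division by $1-z$, equation (9) becomes

$$1+\sum_{m+n\ge1}\sum_{i\ge0}(-1)^{m+n}\,y^mx^n(-z)^{i+1}\langle\Delta'_{e_i}e_{m+n},h_mh_n\rangle=\sum_{m,n,k}(-1)^k\,y^mx^nz^{m+n-k}\;\mathrm{RP}_{q,t}(m,n)^{\star k}.$$

For $m+n\ge1$ and $k\ge0$, the coefficient of $y^mx^nz^{m+n-k}$ gives

$$\mathrm{RP}_{q,t}(m,n)^{\star k}=\langle\Delta'_{e_{m+n-k-1}}e_{m+n},h_mh_n\rangle .$$

The right side is symmetric in $m$ and $n$, so the left side is too. Exchanging $m$ and $n$ in (8) gives the remaining equality of Theorem 2. ∎

**Remark.** As observed in [4], Theorem 2 is the $h_mh_n$ case of the rise Delta conjecture [14]. Take a labelled Dyck path with area sequence $(\alpha_i)$, with $n$ labels $1$ and $m$ labels $2$. Replace $\alpha_i$ by $2\alpha_i+1$ if its label is $1$ and by $2\alpha_i$ if its label is $2$, and put a $0$ in front. The conditions on the path and its labels become exactly the Dyck word condition. The rises of the path become the rises with an even letter, and dinv and area are preserved.
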